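\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\leqT}{\leq_{\mathrm{tight}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{Tight Hardness for Robust Variants of Problems in P:\\ Paths and Cuts under Ellipsoidal Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent meta-theorems determine the complexity of robust variants of NP-complete problems, but they do not apply if the nominal problem is in P. For such problems, one standard uncertainty model has resisted classification for twenty years: axis-parallel ellipsoids, or equivalently, the minimization of mean plus standard deviation under independent costs. For shortest paths, an algorithm with running time $n^{O(\log n)}$ is known, and it was open whether a polynomial one exists.

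We show that none exists unless $\mathrm{FPT}=\mathrm{W}[2]$, and that time $n^{\Omega(\log n)}$ is necessary under the Exponential Time Hypothesis, already in planar acyclic graphs. Under this hypothesis the problem is therefore neither in P nor NP-hard. Under the Strong Exponential Time Hypothesis, a $(1+\varepsilon)$-approximation requires a factor $\varepsilon^{-1/2+o(1)}$ in the running time, which is again tight. The bounds for exact algorithms carry over along the tight SSP reductions of Gr\"une and Wulf, for example to assignment, matching and matroid intersection. A second meta-theorem shows that the robust variants of minimum $s$-$t$ cut and bipartite vertex cover are NP-complete. Both meta-theorems hold for $\ell_p$-balls with any rational $1<p<\infty$.
\end{abstract}

\section{Introduction}

A robust optimization problem is a game between two players. Alice chooses a feasible solution of some \emph{nominal problem}. Bob then chooses a cost function from an \emph{uncertainty set}, and Alice pays for her solution. A central task of the area is to determine how much harder this game is than the nominal problem.

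For NP-complete nominal problems, Gr\"une and Wulf \cite{GW} gave a very general answer. They showed that the interdiction, regret and two-stage variants of many classical problems are complete for higher levels of the polynomial hierarchy. Their paper ends with the case that their framework leaves out, namely nominal problems in P. They ask for a notion of reduction between such problems under which the robust variants are automatically NP-hard.

The example to keep in mind is the shortest path problem with ellipsoidal uncertainty. Every arc $e$ has a mean $\mu_e\ge 0$ and a variance $v_e\ge0$, and Bob chooses from the set
$C=\{c : c_e=\mu_e+\sqrt{v_e}\,u_e,\ \|u\|_2\le 1\}$. Alice has to solve
\begin{equation}\label{eq:example}
  \min_{P}\ \max_{c\in C}\ c(P)\;=\;\min_{P}\ \Big(\sum_{e\in P}\mu_e+\sqrt{\textstyle\sum_{e\in P}v_e}\,\Big),
\end{equation}
where $P$ ranges over the $s$-$t$ paths. The same objective arises if travel times are independent and normally distributed and one wants to arrive on time with a prescribed probability. The problem is therefore also known as the mean-risk, value-at-risk or reliable shortest path problem. In 2006, Nikolova, Kelner, Brand and Mitzenmacher \cite{NKBM} gave an algorithm with running time $n^{O(\log n)}$. Whether a polynomial algorithm exists has been open since then. In this paper we settle the question under standard complexity assumptions.

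\paragraph*{The natural complexity class for robust paths}
Problem \eqref{eq:example} cannot be NP-hard unless all of NP can be solved in quasi-polynomial time. In fact, it can be decided in polynomial time after guessing only $O(\log^2 n)$ bits. It thus belongs to the world of \emph{limited nondeterminism}, together with problems such as computing the VC dimension \cite{PY}. We show that it uses this amount of nondeterminism in full: an instance of size $n$ can express the satisfiability of a formula with $\Omega(\log^2 n)$ variables. So a hardness theory for robust variants of problems in P cannot rest on NP-hardness alone.

\subsection{Literature overview}

We first recall the known classification by type of uncertainty set. We then discuss the work on which our proofs build.

\paragraph*{General area}
If the uncertainty set is an explicit list of scenarios, the robust variants of shortest path, spanning tree and assignment are NP-hard \cite{KY}. The same holds for general polytopes and general ellipsoids, see the survey by Buchheim and Kurtz \cite{BK}. At the other end, Bertsimas and Sim \cite{BS03} showed that budgeted uncertainty preserves polynomial solvability for every binary linear problem.

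Axis-parallel ellipsoids lie between these cases. They were studied for discrete problems by Bertsimas and Sim \cite{BS04}. The robust problem is polynomially solvable for spanning trees \cite{ISNN} and, more generally, for matroids. It has a fully polynomial approximation scheme whenever the nominal problem is in P \cite{Nik}. The survey \cite{BK} records the exact complexity for shortest paths as open. Lower bounds in the oracle model \cite{Buch} do not apply to any specific nominal problem.

The framework of \cite{GW} has been extended to any number of stages \cite{GJOW} and to linear objective problems \cite{GOW}, in both cases for NP-complete nominal problems. The complexity of general robust linear and integer programs is mapped out in \cite{PKGH}.

\paragraph*{Closely related work}
The algorithm of \cite{NKBM} maps each path to the point given by its mean and its variance, and enumerates vertices of the convex hull of these points. This is the \emph{parametric shortest path problem}. Gusfield \cite{Gus} bounded the number of these vertices by $n^{O(\log n)}$. Carstensen \cite{CarT} showed that there can be $n^{\Omega(\log n)}$ of them. Her construction was refined by Mulmuley and Shah \cite{MS} and made planar by Gajjar and Radhakrishnan \cite{GR}. For minimum cuts the number can be exponential \cite{CarJ}. These results rule out algorithms that list all vertices. They leave open whether the best vertex can be found without listing the others.

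We take two ideas from earlier work. The first is the shape of the recursion in \cite{CarT,MS,GR}, where a few copies of a smaller graph are put in series and a path carries an additive offset from one copy to the next. The second is due to Pardalos and Vavasis \cite{PV}. They proved that quadratic programming with one negative eigenvalue is NP-hard by placing the encodings of all candidate solutions on a parabola. Their proof uses the freedom of arbitrary linear constraints, which a path or cut problem does not offer.

To the best of our knowledge, no conditional superpolynomial lower bound was known for paths, assignments or cuts with axis-parallel ellipsoidal uncertainty.

\subsection{Our contribution}

We write $|I|$ for the length of the input. ETH and SETH denote the Exponential Time Hypothesis and its strong form.

\textbf{Robust shortest paths.}
In Section~\ref{sec:paths} we show that problem \eqref{eq:example} has no polynomial algorithm unless $\mathrm{FPT}=\mathrm{W}[2]$. Under ETH, it requires time $|I|^{\Omega(\log |I|)}$, which matches the known algorithm up to the constant in the exponent (Theorem~\ref{thm:main}). Both statements hold in planar acyclic graphs. They also hold for maximizing the probability of arriving on time (Corollary~\ref{cor:ontime}).

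\textbf{Approximation.}
A $(1+\varepsilon)$-approximation can be found with about $\varepsilon^{-1/2}$ shortest path computations. We show that under SETH the exponent $1/2$ cannot be improved, even at the price of an arbitrary polynomial factor in $|I|$ (Theorem~\ref{thm:seth}).

\textbf{Meta-theorems for problems in P.}
The tight SSP reductions of \cite{GW} transfer our bounds once \textsc{Satisfiability} is replaced by a base problem in P. We use two base problems. Every problem reachable from the first inherits the quasi-polynomial lower bound (Theorem~\ref{thm:metapath}). Every problem reachable from the second has an NP-complete robust variant (Theorem~\ref{thm:metacut}). With the reductions of Section~\ref{sec:various}, the picture for axis-parallel ellipsoids is as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Nominal problem & Robust variant & Source\\
\hline
spanning tree, matroid basis & polynomial & known\\
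shortest path, also planar & $|I|^{\Theta(\log|I|)}$ under ETH & lower bound new\\
assignment, matching, matroid intersection & $|I|^{\Omega(\log|I|)}$ under ETH & new\\
minimum $s$-$t$ cut, bipartite vertex cover & NP-complete & new\\
\hline
\end{tabular}
\end{center}

For this uncertainty model, the question of \cite{GW} thus has a two-part answer. Their reductions do work inside P. But the hardness they transfer depends on the base problem, and for shortest paths it is not NP-hardness unless ETH fails.

Our hard instances use numbers with $O(\log^2|I|)$ bits in the path case and polynomially many bits in the cut case. Superpolynomially large numbers are unavoidable, because of the approximation scheme. We do not determine the exact complexity of the robust assignment problem.

\subsection{Technical Overview}

The level curves of $\mu+\sqrt v$ are parabolas. After an affine change of coordinates, the problem reads as follows. Every arc has two labels $x_e,y_e$, and we ask for a path $P$ whose \emph{excess} $y(P)-x(P)^2$ is at most $0$. We construct a graph in which no path has negative excess, and in which the paths of excess zero encode the satisfying assignments of a formula.

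We split an assignment into $k$ digits $j_1,\dots,j_k\in\{0,\dots,n-1\}$ and encode it as the number $X=\sum_i B^{k-i}j_i$ for a suitable base $B$. We want a path with $x(P)=X$ and $y(P)=X^2$. The difficulty is that $X^2$ contains the products of all pairs of digits. A path that remembers all its digits needs a graph with $n^k$ vertices. We can afford only $2^{O(k)}\poly(n)$.

So the path has to choose each digit many times, and something must force these choices to agree. The parabola itself does this. The average of several points on a parabola lies on the parabola only if all the points coincide, and otherwise its excess is their variance. Putting graphs in series and averaging their labels is therefore an equality test that needs no memory.

To append a digit $j$, we traverse the graph for the previous digits three times. The path enters the three copies in states $b$, $b+j$ and $b$, and each state shifts the point of its copy slightly along the parabola. The shifts are chosen so that their average adds the digit $j$ to $X$. Their variance is a sum of three squares. Two of them involve neighboring copies, and we cancel them on the arcs between these copies. The third square remains, and it forces the path to return to the state $b$. Each digit thus triples the length of the graph, but adds only $n$ to the number of states. For $k=\log n$, we obtain a graph of polynomial size with $n^{\log n}$ points on the parabola.

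Finally, parallel composition of such graphs acts as a disjunction, and series composition acts as a conjunction. This suffices to express a formula.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $x(S)=\sum_{e\in S}x_e$ for a vector $x$ and an index set $S$. All numbers in an input are rational and written in binary.

ETH \cite{IP} states that for some $s>0$, \textsc{3-Sat} with $\nu$ variables cannot be solved in time $O(2^{s\nu})$. SETH implies that there is no $\delta>0$ for which CNF formulas with $\nu$ variables and $m$ clauses can be decided in time $2^{(1-\delta)\nu}\poly(\nu,m)$. Deciding whether a graph has a dominating set of size at most $k$ is $\mathrm W[2]$-complete \cite{DF}. So it cannot be done in time $f(k)\poly(n)$ unless $\mathrm{FPT}=\mathrm W[2]$.

An instance of \textsc{Block-Sat} consists of integers $k,n,m\ge1$ and sets $A_{c,i}\subseteq\{0,\dots,n-1\}$ for $c\in[m]$ and $i\in[k]$. A vector $j\in\Z^k$ \emph{satisfies clause $c$} if $j_i\in A_{c,i}$ for some $i$. The question is whether some vector satisfies all clauses. If so, then some vector in $\{0,\dots,n-1\}^k$ does, because an entry outside this range satisfies no clause and can be replaced by $0$.

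\begin{observation}\label{obs:block}
\textup{(a)} For every $k$, a CNF formula with $\nu$ variables and $m$ clauses can be written as an instance of \textsc{Block-Sat} with parameters $k$, $n=2^{\lceil\nu/k\rceil}$ and $m$.
\textup{(b)} The question whether a graph on $n$ vertices has a dominating set of size at most $k$ is an instance of \textsc{Block-Sat} with parameters $k$, $n$ and $m=n$.
\end{observation}
\begin{proof}
For (a), split the variables into $k$ blocks. Let $A_{c,i}$ consist of the assignments of block $i$ that satisfy clause $c$. For (b), let $A_{c,i}$ be the closed neighborhood of the $c$-th vertex.
\end{proof}

We use the following identity twice. If $\bar x$ and $\bar y$ are the averages of real numbers $x_1,\dots,x_m$ and $y_1,\dots,y_m$, then
\begin{equation}\label{eq:variance}
 \bar y-\bar x^2=\frac1m\sum_{h=1}^m\big(y_h-x_h^2\big)+\frac1{m^2}\sum_{h<h'}(x_h-x_{h'})^2 .
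\end{equation}

\section{Framework}

In this section we define the robust variant of a nominal problem and show that its hardness is inherited along tight SSP reductions. We then reduce hardness proofs to a question about a parabola.

\subsection{Nominal problems and their robust variants}

\begin{definition}[Nominal Problem]
A nominal problem $\Pi$ assigns to each instance $I$ a universe $\U(I)$ and a family $\F(I)\subseteq 2^{\U(I)}$ of feasible sets. We assume that $\U(I)$ can be computed, and membership in $\F(I)$ can be tested, in polynomial time.
\end{definition}

Throughout the paper we fix a rational number $p\in(1,\infty)$ and let $\rho=1-1/p$. The ellipsoidal case is $p=2$, $\rho=1/2$. Unless stated otherwise, our results hold for every such $p$.

\begin{definition}[Robust Problem]
An instance of \textsc{Robust}-$\Pi$ consists of an instance $I$ of $\Pi$, vectors $\mu,v\in\Q_{\ge0}^{\U(I)}$ and a threshold $\theta\in\Q_{\ge0}$. The uncertainty set is $C=\{c: c_e=\mu_e+v_e^{\rho}u_e,\ \|u\|_p\le1\}$. By H\"older's inequality, the worst-case cost of a set $S$ is
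\[
 \cost(S):=\max_{c\in C}c(S)=\mu(S)+v(S)^\rho .
\]
The question is whether $\cost(S)\le\theta$ for some $S\in\F(I)$.
\end{definition}

The condition $\cost(S)\le\theta$ can be tested exactly in polynomial time by taking integer powers. Hence \textsc{Robust}-$\Pi$ is in NP. The excluded values $p=1$ and $p=\infty$ give budgeted and interval uncertainty, which preserve polynomial solvability \cite{BS03}.

\subsection{Tight SSP reductions}

The next definition is the tight SSP reduction of \cite{GW}, written for nominal problems whose weights are part of the input.

\begin{definition}[Tight SSP Reduction]
We write $\Pi\leqT\Pi'$ if from every instance $I$ of $\Pi$ one can compute in polynomial time an instance $I'$ of $\Pi'$, weights $d\in\Z_{\ge0}^{\U(I')}$, an integer $\tau$ and an injection $f:\U(I)\to\U(I')$, such that $d(S')\ge\tau$ for all $S'\in\F(I')$ and
\[
 \{f(S):S\in\F(I)\}=\{S'\cap f(\U(I)) : S'\in\F(I'),\ d(S')=\tau\}.
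\]
\end{definition}

\begin{lemma}\label{lem:meta}
If $\Pi\leqT\Pi'$, then \textsc{Robust}-$\Pi$ reduces to \textsc{Robust}-$\Pi'$ in polynomial time.
\end{lemma}
\begin{proof}
Given $(I,\mu,v,\theta)$, move $\mu$ and $v$ to $\U(I')$ along $f$ and set them to zero outside the image of $f$. Add $Md$ to the means, where $M=\theta+1$, and use the threshold $M\tau+\theta$. A feasible set $S'$ with $d(S')\ge\tau+1$ exceeds this threshold. A feasible set with $d(S')=\tau$ costs $M\tau+\cost(f^{-1}(S'))$. For these sets, $f^{-1}(S')$ ranges exactly over $\F(I)$.
\end{proof}

\subsection{Parabola instances}

\begin{definition}[Parabola Instance]
A parabola instance of $\Pi$ consists of an instance $I$, vectors $x,y,\pi\in\Q^{\U(I)}$, and rational numbers $L,H\ge1$ and $0<\gamma\le1$. We require $\pi(S)=1$ for all $S\in\F(I)$, and
\[
 \pi_e\ge 1/L,\qquad |x_e|\le H,\qquad |y_e|\le H^2\qquad\text{for all }e\in\U(I).
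\]
The \emph{excess} of $S$ is $\ex(S)=y(S)-x(S)^2$. The instance is \emph{positive} if some feasible set has excess at most $0$. It is \emph{negative} if every feasible set has excess at least $\gamma$.
\end{definition}

The vector $\pi$ serves only to make means and variances positive. Note that every feasible set satisfies $|S|\le L$, and hence $|x(S)|\le LH$.

\begin{lemma}\label{lem:convert}
A parabola instance of $\Pi$ can be turned in polynomial time into an instance of \textsc{Robust}-$\Pi$ with the same $I$ and with $\mu,v>0$. Positive instances become Yes-instances, and negative instances become No-instances. For $p=2$ and $K=3LH$, the optimal cost is at most $2K$ in the positive case and at least $2K+\gamma/(5K)$ in the negative case.
\end{lemma}
\begin{proof}
First let $p=2$. Define
\[
 \mu_e=K\pi_e-x_e,\qquad v_e=K^2\pi_e+2Kx_e+y_e,\qquad \theta=2K+\frac{\gamma}{10K}.
\]
Since $K\pi_e\ge3H$, we have $\mu_e>0$ and $v_e\ge KH-H^2>0$. Let $S$ be feasible and $z=K+x(S)$, so that $0<z<2K$. Then $\mu(S)=2K-z$ and $v(S)=z^2+\ex(S)$. Therefore
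\[
 \cost(S)=2K+\sqrt{z^2+\ex(S)}-z .
\]
This is at most $2K$ if $\ex(S)\le0$. If $\ex(S)\ge\gamma$, it is at least $2K+\gamma/(\sqrt{z^2+\gamma}+z)\ge 2K+\gamma/(5K)$.

Now let $p\neq2$. Put $\kappa=\rho(1-\rho)/2$ and $\zeta=\gamma/(24L^3H^3)$. Define
\[
 \mu_e=\pi_e-\rho\zeta x_e+\kappa\zeta^2y_e,\qquad v_e=\pi_e+\zeta x_e,\qquad \theta=2+\kappa\zeta^2\gamma/2 .
\]
Both vectors are positive. For $|h|\le1/2$, Taylor's theorem gives $|(1+h)^\rho-1-\rho h+\kappa h^2|\le6\kappa|h|^3$. We apply this with $h=\zeta x(S)$, for which $6\kappa|h|^3\le\kappa\zeta^2\gamma/4$. It follows that
\[
 \big|\cost(S)-2-\kappa\zeta^2\ex(S)\big|\le\kappa\zeta^2\gamma/4 .
\]
So $\theta$ separates the two cases.
\end{proof}

In both cases there is a gap on either side of $\theta$. The lower bounds below therefore remain valid if the input lists the semi-axes $v_e^\rho$ instead of the numbers $v_e$: it suffices to round them to polynomially many bits.

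\section{Path Problems}\label{sec:paths}

In this section we prove our main result. The base problem is the following.

\begin{description}
\item[\textsc{Planar Path}]\hfill\\
\textbf{Instances:} A planar acyclic digraph with a unique source $s$ and a unique sink $t$.\\
\textbf{Universe:} The arc set.\\
\textbf{Feasible sets:} The arc sets of the $s$-$t$ paths.
\end{description}

\textsc{Shortest Path} denotes the same problem on arbitrary directed or undirected graphs. We begin with the upper bound. It is known \cite{Gus,NKBM}, and we include the short proof.

\begin{lemma}\label{lem:upper}
\textsc{Robust-Shortest Path} can be decided in time $|I|^{O(\log|I|)}$. It can also be decided in polynomial time with $O(\log^2|I|)$ nondeterministic bits.
\end{lemma}
\begin{proof}
Let the graph have $N$ vertices, and give it the weights $(1-\lambda)\mu+\lambda v$ for $\lambda\in[0,1]$. In round $i$ we keep a partition of $[0,1]$ into intervals. For each interval and each pair of vertices, we store a walk that is shortest on the whole interval among the walks with at most $2^i$ arcs, if such a walk exists. For $i=0$, polynomially many intervals suffice. In the next round, each distance is the minimum of at most $N$ affine functions on each interval. So each interval splits into at most $N^3$ pieces. After $\lceil\log_2N\rceil$ rounds, we shorten each stored $s$-$t$ walk to a path and compare its cost with $\theta$.

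Let $P^*$ be an optimal path. If $v(P^*)>0$, let $\alpha$ be the slope of $z\mapsto z^\rho$ at $v(P^*)$. A concave function lies below its tangent, so every walk minimizing $\mu+\alpha v$ costs at most $\cost(P^*)$. If $v(P^*)=0$, the same holds for all sufficiently large $\alpha$. Hence the interval containing $\alpha/(1+\alpha)$ yields an optimal path. The nondeterministic algorithm guesses one piece in each round.
\end{proof}

\subsection{Sequences on a Parabola}

Fix integers $k,W\ge1$, and let
\[
 B=24W,\qquad \delta_r=B^{k-r}\quad(0\le r\le k+1).
\]
A \emph{state} is an element of $\{0,\dots,W\}$. A \emph{sequence of level $r$} is a sequence of $3^r$ states. For $r\ge1$, we write it as $a=a^1a^2a^3$ with three \emph{blocks} of level $r-1$.

\begin{definition}[Regular Sequence]
A sequence of level $0$ is a single state $b$. It is regular, its \emph{base} is $b$, and its \emph{digit vector} is empty. A sequence $a=a^1a^2a^3$ of level $r\ge1$ is regular if its blocks are regular with a common digit vector $(j_1,\dots,j_{r-1})$, and their bases $b_1,b_2,b_3$ satisfy $b_1=b_3$. Then $a$ has base $b_1$ and digit vector $(j_1,\dots,j_{r-1},b_2-b_1)$.
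\end{definition}

Three facts follow by induction on $r$.
\begin{description}
\item[(R1)] The first and the last entry of a regular sequence are equal to its base.
\item[(R2)] Its digits lie in $\{-W,\dots,W\}$, and $j_i=a_{3^{i-1}+1}-a_{3^{i-1}}$ for all $i\in[r]$.
\item[(R3)] If $b,j_1,\dots,j_r$ are nonnegative integers with sum at most $W$, then there is a regular sequence with base $b$ and digit vector $(j_1,\dots,j_r)$.
\end{description}

Next we assign a point in the plane to every sequence. For $0\le r\le k$ and a rational parameter $\eta$ with $|\eta|\le3\delta_{r+1}$, we define functions $x^\eta_r$ and $y^\eta_r$ on the sequences of level $r$. For $r=0$, let
\[
 x_0^\eta(b)=\eta b,\qquad y_0^\eta(b)=\eta^2b^2 .
\]
For $r\ge1$, let
\[
 \alpha=\tfrac32(\eta-\delta_r),\qquad\beta=3\delta_r,\qquad(\eta_1,\eta_2,\eta_3)=(\alpha,\beta,\alpha).
\]
Since $|\eta|\le\delta_r/8$, we have
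\begin{equation}\label{eq:alpha}
 -3\delta_r\le\alpha\le-\delta_r .
\end{equation}
In particular, each $\eta_h$ is an admissible parameter for level $r-1$. We define
\[
 x_r^\eta(a)=\frac13\sum_{h=1}^3x_{r-1}^{\eta_h}(a^h),\qquad
 y_r^\eta(a)=\frac13\sum_{h=1}^3y_{r-1}^{\eta_h}(a^h)-J(a),
\]
where the \emph{junction term} is
\[
 J(a)=\frac19\big(\alpha\last(a^1)-\beta\first(a^2)\big)^2+\frac19\big(\beta\last(a^2)-\alpha\first(a^3)\big)^2 .
\]
The following lemma is the core of the paper.

\begin{lemma}\label{lem:core}
Let $0\le r\le k$ and $|\eta|\le3\delta_{r+1}$. Let $a$ be a sequence of level $r$, and write $E=y_r^\eta(a)-x_r^\eta(a)^2$.
\begin{enumerate}
\item[\textup{(i)}] If $a$ is regular with base $b$ and digits $j_1,\dots,j_r$, then $x_r^\eta(a)=\eta b+\sum_{i=1}^r\delta_ij_i$ and $E=0$.
\item[\textup{(ii)}] If $a$ is not regular, then $E\ge\delta_r^2/9$.
\end{enumerate}
\end{lemma}
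\begin{proof}
We use induction on $r$. The case $r=0$ is immediate, so let $r\ge1$. Write $X_h=x_{r-1}^{\eta_h}(a^h)$ and $E_h=y_{r-1}^{\eta_h}(a^h)-X_h^2$. By induction, $E_h\ge0$ for all $h$. Identity \eqref{eq:variance} gives
\begin{equation}\label{eq:E}
 E=\frac{E_1+E_2+E_3}{3}+\frac{(X_1-X_2)^2+(X_2-X_3)^2+(X_1-X_3)^2}{9}-J(a).
\end{equation}
Since $|\alpha|,|\beta|\le3\delta_r$, we have $J(a)\le\frac29(6W\delta_r)^2=8W^2\delta_r^2$. Recall also that $\delta_{r-1}=24W\delta_r$. We distinguish three cases.

\emph{Case 1: some block is not regular.} Then $a$ is not regular. By induction, some $E_h$ is at least $\delta_{r-1}^2/9=64W^2\delta_r^2$. Hence $E\ge(\frac{64}{3}-8)W^2\delta_r^2\ge\delta_r^2$.

\emph{Case 2: all blocks are regular, but two blocks $a^h$ and $a^{h'}$ have different digit vectors.} Again $a$ is not regular. Let $i\le r-1$ be the first index at which the two vectors differ. Any two digits differ by at most $2W$. The two base terms in (i) differ by at most $6W\delta_r$. So by induction,
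\[
 |X_h-X_{h'}|\ \ge\ \delta_i-6W\sum_{l=i+1}^{r}\delta_l\ \ge\ \delta_i\Big(1-\frac{6W}{B-1}\Big)\ \ge\ \frac{\delta_{r-1}}2=12W\delta_r .
\]
Hence $E\ge(16-8)W^2\delta_r^2\ge\delta_r^2$.

\emph{Case 3: all blocks are regular with a common digit vector $(j_1,\dots,j_{r-1})$.} Let $b_1,b_2,b_3$ be their bases, and let $X=\sum_{i<r}\delta_ij_i$. By induction, $E_h=0$ and $X_h=X+\eta_hb_h$. By (R1), the junction term equals $\frac19(X_1-X_2)^2+\frac19(X_2-X_3)^2$. So \eqref{eq:E} becomes
\[
 E=\tfrac19(X_1-X_3)^2=\tfrac19\alpha^2(b_1-b_3)^2 .
\]
If $b_1\ne b_3$, then $a$ is not regular, and $E\ge\delta_r^2/9$ by \eqref{eq:alpha}. If $b_1=b_3$, then $a$ is regular, $E=0$, and
\[
 x_r^\eta(a)=X+\tfrac13(2\alpha b_1+\beta b_2)=X+\eta b_1+\delta_r(b_2-b_1).
\]
This proves (i) and (ii).
\end{proof}

From now on we use only the top level with $\eta=0$. We write $\hat x=x_k^0$, $\hat y=y_k^0$ and $\ell=3^k$. Since $\delta_k=1$, a sequence that is not regular has $\hat y-\hat x^2\ge1/9$. For a regular sequence, $\hat x=\sum_i\delta_ij_i$ is an integer. This integer determines the digit vector, because $B>2W$.

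The function $\hat y$ couples only neighboring entries. This is what allows a path to compute it.

\begin{lemma}\label{lem:shape}
One can compute in time $\poly(3^k,\log B)$ rational numbers $w_q,u_q,g_q$ such that
\[
 \hat x(a)=\sum_{q=1}^{\ell}w_qa_q,\qquad \hat y(a)=\sum_{q=1}^{\ell}u_qa_q^2-\sum_{q=1}^{\ell-1}g_qa_qa_{q+1}.
\]
They have $O(k\log B)$ bits and satisfy $|w_q|\le3\delta_1$, $|u_q|\le11\delta_1^2$ and $2/3\le g_q\le2\delta_1^2$.
\end{lemma}
\begin{proof}
Unfold the recursion. Position $q$ contributes $3^{-k}\eta a_q$ to $\hat x$ and $3^{-k}\eta^2a_q^2$ to $\hat y$, for some $\eta$ with $|\eta|\le3\delta_1$. Each pair of neighboring positions occurs in exactly one square of one junction term. If this term belongs to level $r$, its square is multiplied by $-3^{-(k-r)}/9$ in $\hat y$. As $\alpha<0<\beta$, we get $g_q=\frac29\,3^{-(k-r)}|\alpha|\beta$. By \eqref{eq:alpha}, this is at least $\frac23(B^2/3)^{k-r}\ge\frac23$ and at most $2\delta_1^2$. Each position occurs in at most two such squares, and each of them changes $u_q$ by at most $\delta_1^2$. All denominators divide $6^{2k+2}$.
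\end{proof}

\subsection{From Sequences to Planar Graphs}

We now build a planar graph whose paths represent sequences and which tests one digit. For $i\in[k]$ and $A\subseteq\Z$, define the penalty
\[
 \phi_{i,A}(a)=\begin{cases}0&\text{if }a_{3^{i-1}+1}-a_{3^{i-1}}\in A,\\ 1/9&\text{otherwise.}\end{cases}
\]
By (R2), a regular sequence has penalty $0$ exactly if $j_i\in A$.

\begin{lemma}\label{lem:planar}
One can construct an acyclic digraph $G_{i,A}$ with $O(3^kW^2)$ vertices and arc labels $|x_e|\le B^k$, $|y_e|\le B^{2k}$. It has a unique source, a unique sink, and a planar drawing with both on the outer face. Moreover:
\begin{enumerate}
\item[\textup{(i)}] For every source-sink path $P$ there is a sequence $a$ of level $k$ with $x(P)=\hat x(a)$ and $y(P)\ge\hat y(a)+\phi_{i,A}(a)$.
\item[\textup{(ii)}] For every sequence $a$ of level $k$ there is a source-sink path for which both relations hold with equality.
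\end{enumerate}
\end{lemma}
\begin{proof}
For $q\in[\ell-1]$ and states $b,b'$, let $M_q(b,b')=-g_qbb'$, and add $1/9$ if $q=3^{i-1}$ and $b'-b\notin A$. By Lemma~\ref{lem:shape},
\[
 \hat y(a)+\phi_{i,A}(a)=\sum_{q}u_qa_q^2+\sum_qM_q(a_q,a_{q+1}).
\]
Consider the difference $D_q(b,b')=M_q(b,b'-1)-M_q(b,b')$ for $b'\ge1$. It is nondecreasing in $b$, since $D_q(b+1,b')-D_q(b,b')\ge g_q-2/9>0$. So $M_q$ is a Monge matrix, and we can use the folklore representation of such matrices by grids.

For each $q\in[\ell]$ and each state $b$, create a \emph{state arc} with $x$-label $w_qb$ and $y$-label $u_qb^2$. The state arcs with index $q$ form layer $q$. Join the source to the tails of layer $1$, and the heads of layer $\ell$ to the sink. Between layers $q$ and $q+1$, insert a grid with vertices $(b,b')\in\{0,\dots,W\}^2$ and the following arcs:
\begin{itemize}
\item from the head of state arc $b$ in layer $q$ to $(b,W)$, with $y$-label $M_q(b,W)$;
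\item from $(b,b')$ to $(b,b'-1)$ for $b'\ge1$, with $y$-label $D_q(b,b')$;
\item from $(b,b')$ to $(b+1,b')$ for $b<W$;
\item from $(W,b')$ to the tail of state arc $b'$ in layer $q+1$.
\end{itemize}
All labels not mentioned are zero. The bounds on the labels follow from Lemma~\ref{lem:shape} and $\delta_1W=B^k/24$.

A source-sink path uses one state arc in each layer, and so it defines a sequence $a$. In grid $q$, it lowers the second coordinate from $W$ to $a_{q+1}$, and it does so in rows $b\ge a_q$. By the monotonicity of $D_q$, its $y$-labels between the two layers sum to at least
\[
 M_q(a_q,W)+\sum_{b'>a_{q+1}}D_q(a_q,b')=M_q(a_q,a_{q+1}).
\]
Equality holds if all these steps are made in row $a_q$. This proves (i) and (ii).

For the drawing, place the layers from left to right, each with state $0$ at the top. Draw each grid with row $0$ at the top and column $W$ on the left. The incoming arcs reach its left side without crossings. The outgoing arcs leave its bottom side in the order $W,\dots,0$ from left to right. When they are bent to the right, they appear in the order $0,\dots,W$ from top to bottom, as required.
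\end{proof}

\subsection{A Meta-Reduction for Path Problems}

\begin{lemma}\label{lem:pathreduction}
From an instance of \textsc{Block-Sat} with parameters $k,n,m$, one can construct in time $\poly(3^k,n,m)$ a parabola instance of \textsc{Planar Path}. It is positive for Yes-instances and negative for No-instances. Its graph has $N=O(3^kk^3n^2m)$ vertices, and its parameters are $L=N$, $H=(24kn)^k$ and $\gamma=1/(9m^2)$.
\end{lemma}
\begin{proof}
Let $W=kn$.
\begin{description}
\item[Definition of the instance.]
For each clause $c$, take the $k$ graphs $G_{i,A_{c,i}}$ with $i\in[k]$. Identify their sources, and identify their sinks. Call the result $G_c$. Put $G_1,\dots,G_m$ in series, and divide all labels by $m$. The resulting graph is planar and acyclic, with a unique source and a unique sink. Let $\sigma$ be a topological numbering of its vertices by $0,\dots,N-1$. Give each arc $(z,z')$ the value $\pi_{(z,z')}=(\sigma(z')-\sigma(z))/(N-1)$. These values are at least $1/N$, and they sum to $1$ along every $s$-$t$ path.

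\item[Correctness.]
An $s$-$t$ path $P$ passes through one graph $G_{i_c,A_{c,i_c}}$ for each clause $c$. Let $a^{(c)}$ be the sequence given by Lemma~\ref{lem:planar}(i), and let $\phi_c$ be its penalty in that graph. By \eqref{eq:variance},
\begin{equation}\label{eq:total}
 \ex(P)\ \ge\ \frac1m\sum_{c}\Big(\hat y(a^{(c)})-\hat x(a^{(c)})^2+\phi_c\Big)+\frac1{m^2}\sum_{c<c'}\big(\hat x(a^{(c)})-\hat x(a^{(c')})\big)^2 .
\end{equation}
By Lemma~\ref{lem:planar}(ii), every choice of indices $i_c$ and sequences $a^{(c)}$ is realized by a path for which \eqref{eq:total} is an equality.

Suppose that $j\in\{0,\dots,n-1\}^k$ satisfies all clauses. By (R3), there is a regular sequence with base $0$ and digit vector $j$. Use it for every clause $c$, with an index $i_c$ such that $j_{i_c}\in A_{c,i_c}$. By Lemma~\ref{lem:core}, this gives a path of excess $0$.

Conversely, suppose that some path has excess less than $1/(9m^2)$. By Lemma~\ref{lem:core}, all summands in \eqref{eq:total} are nonnegative. Hence every $a^{(c)}$ is regular and every $\phi_c$ is zero. The numbers $\hat x(a^{(c)})$ are then integers, so they must all be equal. Thus all sequences $a^{(c)}$ have the same digit vector $j$. As $\phi_c=0$, we have $j_{i_c}\in A_{c,i_c}$ for all $c$. So $j$ satisfies all clauses.

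\item[Running Time.]
The graph consists of $km$ pieces with $O(3^kW^2)$ vertices each. Every label has $O(k\log(24kn)+\log m)$ bits and is computed by Lemma~\ref{lem:shape}.\qedhere
\end{description}
\end{proof}

\begin{theorem}\label{thm:main}
\textsc{Robust-Planar Path} has no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm W[2]$. Under ETH, there is a constant $c>0$ such that it cannot be solved in time $O(|I|^{c\log|I|})$. In particular, under ETH, \textsc{Robust-Planar Path} and \textsc{Robust-Shortest Path} are neither in P nor NP-hard.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:pathreduction} and~\ref{lem:convert}, \textsc{Block-Sat} reduces to \textsc{Robust-Planar Path} in time $\poly(3^k,n,m)$. By Observation~\ref{obs:block}(b), a polynomial algorithm would therefore solve the dominating set problem in time $2^{O(k)}\poly(n)$.

For a \textsc{3-Sat} formula with $\nu$ variables, apply Observation~\ref{obs:block}(a) with $k=\lceil\sqrt\nu\rceil$. Then $n\le2^k$ and $m=O(\nu^3)$. So the reduction takes time at most $2^{c_0\sqrt\nu}$ for some constant $c_0$. An algorithm with running time $O(|I|^{c\log_2|I|})$ would decide the formula in time $O(2^{cc_0^2\nu}+2^{c_0\sqrt\nu})$. For small enough $c$ this contradicts ETH.

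Finally, if one of the two problems were NP-hard, Lemma~\ref{lem:upper} would solve \textsc{3-Sat} in time $\nu^{O(\log\nu)}$.
\end{proof}

Both lower bounds are preserved by polynomial-time reductions, up to the value of $c$. So Lemma~\ref{lem:meta} gives our first meta-theorem.

\begin{theorem}\label{thm:metapath}
For all nominal problems $\Pi$ with $\textsc{Planar Path}\leqT\Pi$, the problem \textsc{Robust}-$\Pi$ is not in P unless $\mathrm{FPT}=\mathrm W[2]$, and it requires time $|I|^{\Omega(\log|I|)}$ under ETH.
\end{theorem}

\begin{corollary}\label{cor:ontime}
The same two lower bounds hold for finding a path with the largest probability of arriving by a given deadline, if the travel times are independent and normally distributed.
\end{corollary}
\begin{proof}
Let $p=2$, and let arc $e$ have mean $\mu_e$ and variance $v_e>0$. A path $P$ meets the deadline $\theta$ with probability $\Phi\big((\theta-\mu(P))/\sqrt{v(P)}\big)$, where $\Phi$ is the standard normal distribution function. This is at least $\Phi(1)$ exactly if $\cost(P)\le\theta$. So it suffices to test a path of largest probability.
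\end{proof}

\subsection{The Optimal Dependence on the Accuracy}

In this subsection let $p=2$. We first recall the usual approximation by tangents (compare \cite{BS04,Nik}). For all $z>0$ we have $\sqrt v\le(v/z+z)/2$. If $1\le z/\sqrt v\le1+\sqrt\varepsilon$, then the right side is at most $(1+\varepsilon)\sqrt v$. So we may compute a shortest path for the weights $\mu+v/(2z)$ for every $z$ in a geometric grid of ratio $1+\Theta(\sqrt\varepsilon)$, and one more among the arcs of variance zero. The best of these paths is a $(1+\varepsilon)$-approximation. The running time is $\poly(|I|,\log\frac1\varepsilon)\cdot\varepsilon^{-1/2}$.

\begin{theorem}\label{thm:seth}
Let $p=2$ and assume SETH. There are no constants $c\ge1$ and $0<\delta<1/2$ such that, given $I$ and $\varepsilon$, a path of cost at most $1+\varepsilon$ times the optimum can be found in time $O(|I|^c\,\varepsilon^{-1/2+\delta})$. This holds already for planar acyclic graphs.
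\end{theorem}
\begin{proof}
Suppose there is such an algorithm, and fix an integer $k\ge(2c+2)/\delta$. Take a CNF formula with $\nu$ variables and $m$ clauses. Apply Observation~\ref{obs:block}(a), Lemma~\ref{lem:pathreduction} and Lemma~\ref{lem:convert}. Since $k$ is a constant, we have
\[
 n=O(2^{\nu/k}),\qquad |I|=n^2\poly(\nu,m),\qquad H=O(2^\nu),\qquad K=3NH=O(2^\nu n^2m).
\]
Run the algorithm with $\varepsilon=\gamma/(20K^2)$. If the formula is satisfiable, the returned path costs at most $(1+\varepsilon)2K=2K+\gamma/(10K)$. Otherwise, every path costs at least $2K+\gamma/(5K)$. So we can decide the formula. Since $\varepsilon^{-1/2}=O(2^\nu n^2m^2)$, the algorithm takes time
\[
 2^{(1-2\delta)\nu}\,n^{2c+2}\poly(\nu,m)\le2^{(1-\delta)\nu}\poly(\nu,m).
\]
The construction takes time $n^2\poly(\nu,m)$, which is within the same bound. This contradicts SETH.
\end{proof}

\section{Cut Problems}\label{sec:cuts}

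Our second base problem is a polynomially solvable fragment of \textsc{Satisfiability}. Optimizing a linear function over its solutions is the classical closure problem, which reduces to one minimum cut computation.

\begin{description}
\item[\textsc{Implication-Sat}]\hfill\\
\textbf{Instances:} Boolean variables and clauses $z\to z'$ between distinct variables.\\
\textbf{Universe:} The set of all literals.\\
\textbf{Feasible sets:} The sets of true literals of the satisfying assignments.
\end{description}

The proof follows the parabola idea of Pardalos and Vavasis \cite{PV}. Implications allow us to charge for a product of two variables only if one of the two is negated. We therefore keep a second, complemented copy of the assignment, and we let the parabola force the two copies to agree.

\begin{lemma}\label{lem:cut}
\textsc{Robust-Implication-Sat} is NP-hard.
\end{lemma}
\begin{proof}
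We reduce from the question whether a graph $G=([n],E)$ has an independent set of size $h\ge1$. By Lemma~\ref{lem:convert}, it suffices to construct a parabola instance.
\begin{description}
\item[Definition of the instance.]
The variables are $a_i$ and $z_i$ for $i\in[n]$, and $w_{ij}$ for $i\ne j$. The clauses are $w_{ij}\to a_i$ and $w_{ij}\to z_j$. We abbreviate $b_i=1-z_i$. In this proof, let $\delta_i=4^i$ and $\gamma=1/(4n)$. Put $q_{ij}=\delta_i\delta_j+\gamma$ if $i<j$ and $\{i,j\}\in E$, and put $q_{ij}=\delta_i\delta_j$ otherwise. Define
\begin{align*}
 x&=\frac12\sum_i\delta_i(a_i+b_i),\\
 y&=\sum_{i\ne j}q_{ij}(a_i-w_{ij})+\frac12\sum_i\delta_i^2(a_i+b_i)+\gamma\Big(h-\sum_ia_i\Big).
\end{align*}
These are affine functions of the variables. We write them as sums of labels over the true literals, placing the constant term on both literals of one variable. Let $L$ be the number of variables, let $\pi_e=1/L$ for every literal, and let $H\ge1$ bound the absolute values of all labels.

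\item[Correctness.]
The clauses say that $w_{ij}\le a_iz_j$. Hence $a_i-w_{ij}\ge a_ib_j$, and equality can be achieved for all pairs at once. So for fixed $a,b\in\{0,1\}^n$, the smallest possible excess is
\[
 \frac12\sum_i\delta_i^2(a_i-b_i)^2-\frac14\Big(\sum_i\delta_i(a_i-b_i)\Big)^2
 +\gamma\Big(h-\sum_ia_i+\sum_{i<j,\ \{i,j\}\in E}a_ib_j\Big).
\]
Suppose that $a\ne b$, and let $i$ be the largest index where they differ. The first two terms together are at least $\frac12\delta_i^2-\frac14(\frac43\delta_i)^2=\delta_i^2/18\ge8/9$. The third term is at least $-1/4$. So the excess is larger than $\gamma$.

Suppose that $a=b$ is the incidence vector of a vertex set $A$. Then the smallest excess is $\gamma(h-|A|+|E(A)|)$, where $E(A)$ is the set of edges inside $A$. This is $0$ if $A$ is independent and has size $h$. On the other hand, every $A$ contains an independent set of size at least $|A|-|E(A)|$. So if $G$ has no independent set of size $h$, the excess is always at least $\gamma$.

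\item[Polynomial Time.]
There are $O(n^2)$ variables and clauses, and all labels have $O(n)$ bits.\qedhere
\end{description}
\end{proof}

Together with Lemma~\ref{lem:meta} and the containment in NP, this gives our second meta-theorem.

\begin{theorem}\label{thm:metacut}
For all nominal problems $\Pi$ with $\textsc{Implication-Sat}\leqT\Pi$, the problem \textsc{Robust}-$\Pi$ is NP-complete.
\end{theorem}

\section{SSP Reductions for Various Problems}\label{sec:various}

We now apply the two meta-theorems. All reductions in this section are standard, and we only check that they are tight SSP reductions.

\begin{theorem}
Theorem~\ref{thm:metapath} applies to shortest paths in undirected planar graphs, shortest directed cycles, assignment, perfect matching and matroid intersection. Theorem~\ref{thm:metacut} applies to directed and undirected minimum $s$-$t$ cut and to bipartite vertex cover.
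\end{theorem}

For the first three reductions, we start from an instance of \textsc{Planar Path} with a topological numbering $\sigma$. The map $f$ sends each arc to its copy.

\paragraph*{Undirected planar shortest path}
Forget the orientations. Give the edge coming from the arc $(z,z')$ the weight $d=\sigma(z')-\sigma(z)$, and let $\tau=\sigma(t)-\sigma(s)$. Every $s$-$t$ path has weight at least $\tau$. Equality holds exactly if it follows all of its arcs in their original direction.

\paragraph*{Shortest directed cycle}
Add the arc $(t,s)$, and let $d=0$ and $\tau=0$. The directed cycles are exactly the $s$-$t$ paths extended by the new arc.

\paragraph*{Assignment, perfect matching and matroid intersection}
Create a left vertex $z^+$ for every $z\ne t$ and a right vertex $z^-$ for every $z\ne s$. Add the edge $\{z^+,z'^-\}$ for every arc $(z,z')$, and the edge $\{z^+,z^-\}$ for every $z\notin\{s,t\}$. Let $d=0$ and $\tau=0$. A perfect matching selects one arc leaving $s$ and one arc entering $t$. At every other vertex, it selects either no arc or one entering and one leaving arc. In an acyclic graph, these selections are exactly the $s$-$t$ paths. If a complete bipartite graph is required, add the missing edges with $d=1$. Perfect matchings in general graphs and common bases of two matroids contain this problem as a special case.

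\medskip
For the last three reductions, we start from an instance of \textsc{Implication-Sat}. In the cut problems, the feasible sets are the sets of arcs or edges leaving a vertex set that contains $s$ but not $t$. A variable is true if its vertex lies in this set.

\paragraph*{Directed minimum cut}
Create a vertex for every variable $z$, with arcs $(s,z)$ and $(z,t)$ of weight $0$. Map the literal $z$ to $(z,t)$ and the literal $\bar z$ to $(s,z)$. For each clause $z\to z'$, add the arc $(z,z')$ with weight $1$. The cuts of weight $\tau=0$ correspond exactly to the satisfying assignments.

\paragraph*{Undirected minimum cut}
Take the same graph without orientations, and the same map $f$. For each clause $z\to z'$, increase the weights of $\{z,t\}$ and $\{s,z'\}$ by one. The clause now contributes $|z-z'|+z+(1-z')$ to the weight of a cut. This is $1$ if the clause is satisfied and $3$ otherwise. Let $\tau$ be the number of clauses.

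\paragraph*{Bipartite vertex cover}
The vertices are the literals, each of weight $1$, and $f$ is the identity. Add the edge $\{z,\bar z\}$ for every variable and the edge $\{\bar z,z'\}$ for every clause $z\to z'$. Every edge joins a positive and a negative literal, so the graph is bipartite. Let $\tau$ be the number of variables. Every vertex cover has size at least $\tau$, and those of size $\tau$ are exactly the satisfying assignments.

\section{Conclusion}

Under ETH, one and the same uncertainty model leads to three different complexities for three basic problems in P. The robust spanning tree problem is polynomial, the robust shortest path problem takes time $|I|^{\Theta(\log|I|)}$, and the robust minimum $s$-$t$ cut problem is NP-complete. In each case, enumerating the solutions of the parametric problem is essentially the right approach: the complexity follows the polynomial, quasi-polynomial or exponential number of these solutions.

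Several questions remain. The first concerns the assignment problem. We have shown a quasi-polynomial lower bound, but we know neither a matching algorithm nor an NP-hardness proof. This is closely tied to the size of two-dimensional projections of the Birkhoff polytope, see \cite{HY}. Secondly, is there a general theorem which turns a large number of parametric solutions into hardness of the robust variant, for all nominal problems that are closed under suitable compositions? Finally, it would be interesting to find a natural class of limited nondeterminism for which the robust shortest path problem is complete.

\end{document}
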